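\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\def\R{\mathbb{R}}
\def\O{\Omega}
\def\G{\Gamma}
\def\P{\partial}
\def\n{\nabla}
\def\a{\alpha}
\def\e{\varepsilon}
\def\ov{\overline}
\def\Si{\Sigma_{\mathrm{in}}}
\def\So{\Sigma_{\mathrm{out}}}
\def\Lip{\mathrm{Lip}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\def\pf{\noindent\textbf{Proof.} }
\def\fin{\hfill$\diamondsuit$\medskip}
\def\step#1{\medskip\noindent\textbf{#1}\par}

\begin{document}
\title{Existence and uniqueness for the compressible Navier--Stokes--Fourier system when the inflow boundary meets a wall or the outflow boundary.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a viscous, compressible, heat-conducting fluid in a smooth bounded domain of dimension two or three. The velocity and the temperature are prescribed on the boundary, and the density is prescribed where the fluid enters. The theory of strong solutions does not cover an inflow region that has an edge. We prove local existence and uniqueness in that situation, for large data and any smooth equation of state. Nothing is assumed where the inflow region meets a wall, fixed or sliding. Where it meets the outflow region, the boundary flow must cross the common edge transversally, in either direction; in two dimensions this is generic. The velocity is Lipschitz in space. The density is bounded above and below, and we show that it can be discontinuous even when all the data are smooth.
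\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous consid\'erons un fluide visqueux, compressible et conducteur de chaleur dans un domaine born\'e r\'egulier de dimension deux ou trois. La vitesse et la temp\'erature sont impos\'ees sur la fronti\`ere, et la densit\'e l\`a o\`u le fluide entre. Nous d\'emontrons l'existence et l'unicit\'e locales lorsque la zone d'entr\'ee poss\`ede un bord. Aucune hypoth\`ese n'est faite l\`a o\`u elle rencontre une paroi. L\`a o\`u elle rencontre la zone de sortie, l'\'ecoulement doit franchir le bord commun transversalement, dans un sens ou dans l'autre. La vitesse est lipschitzienne en espace, mais la densit\'e peut \^etre discontinue pour des donn\'ees r\'eguli\`eres.
\end{abstract}

\noindent\textbf{Key words.} compressible Navier--Stokes equations, inflow boundary condition, discontinuous density, uniqueness

\setcounter{section}{-1}
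\section{Introduction.}

Compressible viscous flows that exchange mass with their surroundings have two existence theories. Global weak solutions exist for general inflow and outflow data \cite{CJN,FN}. Their uniqueness is unknown, but they coincide with a strong solution when there is one \cite{KNS,FN}. Local strong solutions were obtained by Valli and Zaj\k{a}czkowski \cite{VZ} when the inflow speed is bounded away from zero on the inflow region, which is then a union of components of the boundary. Recent results in other Sobolev classes are due to Meliani \cite{Me} and to Cheng, Kwon and Su \cite{CKS}. All these strong solutions have a density that is continuous up to the boundary.

In the most ordinary configurations, however, the inflow region has an edge, where the inflow speed vanishes. This is so for an inlet cut in a no-slip wall, and for any stream crossing a domain with connected boundary. Such edges have been studied for steady flows near a given laminar flow; see \cite{Kw,MP} and the references therein. For the evolution problem with large data, as far as we know, no class has been found in which a solution exists and is unique. There is a well-posedness theory for discontinuous densities \cite{H2,DFP,LZ,FM}, but it does not allow inflow. Its uniqueness proofs follow the particles, and here two solutions need not contain the same particles.

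Let $\O\subset\R^d$, $d=2,3$, be a bounded domain with $C^\infty$ boundary $\G$ and exterior normal $n$, and let $Q_T=(0,T)\times\O$. With $D_t=\P_t+u\cdot\n$, we study the problem
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\P_t\rho+\dv(\rho u)=0&\text{in }Q_T,\\
\rho D_tu-Lu+\n p(\rho,\theta)=0&\text{in }Q_T,\\
a(\rho,\theta)D_t\theta-\kappa\Delta\theta=\Phi(\rho,\theta,\n u)&\text{in }Q_T,\\
u=u_B,\quad\theta=\theta_B&\text{on }(0,T)\times\G,\\
\rho=\rho_B&\text{where }u_B\cdot n<0,\\
(\rho,u,\theta)=(\rho_0,u_0,\theta_0)&\text{at }t=0.
\end{array}\right.
\end{equation}
Here $(\n u)_{ij}=\P_ju_i$ and
$$\mathbb S=\mu(\n u+\n u^T)+\lambda(\dv u)I,\qquad Lu=\dv\mathbb S,\qquad \Phi=\mathbb S:\n u-\theta\,\P_\theta p\,\dv u .$$
The constants $\mu$, $\kappa$ and $\nu=\lambda+2\mu$ are positive. The functions $p$ and $a=\rho c_v>0$ are smooth on $(0,\infty)^2$. We fix $q>d+2$ and assume
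\begin{equation}\label{data}
\begin{array}{l}
u_B,\theta_B\in C^\infty(\ov{Q_1}),\quad \rho_B\in W^{1,\infty}(Q_1),\quad \inf\rho_B>0,\quad\rho_0=\rho_B(0),\\
u_0,\theta_0\in W^{2-2/q,q}(\O),\quad\inf\theta_0>0,\quad (u_0,\theta_0)=(u_B,\theta_B)(0)\text{ on }\G.
\end{array}
\end{equation}
By a \emph{solution} we mean a triple such that
\begin{itemize}
\item $\rho$, $1/\rho$ and $1/\theta$ are positive and bounded, $u,\theta\in L^\infty(0,T;W^{1,\infty})$ and $\P_tu,\P_t\theta\in L^q(Q_T)$;
\item the equations hold in distributions, and $u,\theta$ take their initial and boundary values;
\item $\rho-\rho_B$ has essential limit $0$ at each inflow point and each point of $\{0\}\times\O$.
\end{itemize}

On $[0,1]\times\G$ we define the inflow speed, the inflow and outflow regions, and the derivative along the boundary flow:
$$b=-u_B\cdot n,\qquad\Si=\{b>0\},\qquad\So=\{b<0\},\qquad Yb=\P_tb+u_B\cdot\n_\G b .$$
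Our only structural assumption is
\begin{equation}\label{H}
Yb(0,y)\ne0\quad\text{whenever }(0,y)\in\ov{\Si}\cap\ov{\So}.
\end{equation}
\emph{Under (\ref{data}) and (\ref{H}), problem (\ref{sys}) has one and only one solution on some time interval} (Theorems \ref{ex} and \ref{un}). The same proof, with the temperature deleted, applies to the barotropic system.

Assumption (\ref{H}) is void when inlets and outlets are separated by walls. The inlets may then have any shape and any smooth profile, and may move, open or close. When $d=2$, it holds on an open dense set of fields $u_B$. Indeed, adding $-(c_1+c_2t)n$ to $u_B$ translates the plane curve $y\mapsto(b,Yb)(0,y)$ by $(c_1,c_2)$, and almost every translate misses the origin. We do not treat domains with corners, nor the points excluded by (\ref{H}).

Up to a H\"older error, the density is a function of the time at which the particle entered. Where this time can be discontinuous, we show that its level surfaces have a H\"older field of normals that agrees with the normal to $\G$. The velocity is then Lipschitz, by the mechanism that Chemin \cite{Ch} and Serfati \cite{Se} found for vortex patches. We also use the effective viscous flux \cite{H1} and the splitting of the velocity of \cite{SWZ,DFP}. For uniqueness, we compare two solutions through a change of variables that follows the particles near the singular part of the edge and fixes the boundary.

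Section 1 shows the possible singularities on examples. Section 2 concerns the particle paths near the boundary, and Section 3 an elliptic estimate. Existence is proved in Section 4. Section 5 contains the uniqueness theorem and the proof that the density can be discontinuous.

We finish this introduction with notation and known results. We fix $\a>0$ with $\a<1/2$ and $\a<1-(d+2)/q$. The norm $\|\cdot\|_\Lip$ is the sum of the supremum and the Lipschitz constant on $\ov\O$. Let $\delta$ be the signed distance to $\G$, positive in $\O$. In a collar of $\G$, the projection $\pi$ on $\G$ and the field $m=\n\delta$ are smooth. We use the $W^{2,r}$ and $C^{1,\a}$ estimates for $L$ with Dirichlet conditions \cite{ADN,GM}, and the following form of maximal regularity.

\begin{theo}\label{MR}
Let $\mathcal L$ be $L$ or $\kappa\Delta$, and let $a_0\in C(\ov\O)$ be positive. There are $\gamma_0,\varkappa,C_0>0$ with the following property. Let $T\le1$, let $\tilde a$ be measurable with $|\tilde a-a_0|\le\gamma_0$ in $Q_T$, let $z_B$ be smooth, and let $z_0=z_B(0)$ on $\G$. Then the problem $\tilde a\,\P_tz-\mathcal Lz=f$, $z_{|\G}=z_B$, $z(0)=z_0$ has a unique solution in $W^{2,1}_q(Q_T)$, and
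$$\|z\|_{W^{2,1}_q(Q_T)}+\|z\|_{C^\varkappa([0,T];C^{1,\a})}\le C_0\big(\|f\|_{L^q(Q_T)}+\|z_0\|_{W^{2-2/q,q}}+\|z_B\|_{C^2(\ov{Q_1})}\big).$$
\end{theo}
For $\tilde a=a_0$ and $T=1$ this is \cite{DHP} together with the parabolic Sobolev embedding. In general, one extends $\tilde a$ by $a_0$ and $f$ by $0$, and sums a Neumann series.

Let $C^r_*=B^r_{\infty,\infty}(\R^d)$ and let $\mathcal T_f$ be Bony's paraproduct. We write $\equiv$ for equality modulo $C^\a(\R^d)$, with the natural bound on the difference. The next facts are in \cite{Bo,BCD,Tr}.

\begin{pro}\label{para}
Let $f,g\in C^\a$, $w\in C^0_*$, and let $\mathcal R$ be a Fourier multiplier with symbol in $S^0$. Then $\mathcal T_f\mathcal T_gw\equiv\mathcal T_{fg}w$ and $\mathcal R\mathcal T_fw\equiv\mathcal T_f\mathcal Rw$. If $w\in L^\infty$, then $fw\equiv\mathcal T_fw$. Finally,
$$\|w\|_{C^{\a-1}_*}\le C\sup r^{1-\a}\,|\langle w,r^{-d}\zeta((\cdot-P)/r)\rangle|,$$
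where $P\in\R^d$, $0<r\le1$, and $\zeta\in C_c^\infty(B(0,1))$ satisfies $\|\zeta\|_{C^1}\le1$.
\end{pro}

\section{Examples of edges of the inflow region.}

In this section $\O$ is the half-plane $x_2>0$, the velocity is given and divergence-free, and $\rho_B=1+t$. Then $\rho=1+s$, where $s(t,x)$ is the time at which the particle entered, with $s=0$ for the particles present initially. These examples are not used in the proofs.

\subsection{Example 1: from inflow to outflow, $u=(1,-2x_1)$.}
Here $Yb=-2$ and $s=\big(t-x_1-\sqrt{x_2+x_1^2}\,\big)_+$. The density is H\"older continuous with exponent $1/2$.

\subsection{Example 2: from outflow to inflow, $u=(1,2x_1)$.}
Here $Yb=2$. For $x_1>\sqrt{x_2}$ we have $s=\big(t-x_1+\sqrt{x_1^2-x_2}\,\big)_+$, and $s=0$ for $x_1<\sqrt{x_2}$. The density jumps across the arc $x_2=x_1^2$, $0<x_1<t$.

For the steady transport equation, Bernard \cite{Be} separates these two cases by the sign of the tangential velocity at a simple zero of $u\cdot n$, and treats the first by localization and a square-root bound on the entry point. Lemma \ref{paths}(ii) is a time-dependent form of that bound.

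\subsection{Example 3: an inlet in a no-slip wall, $u=(0,g(x_1))$.}
Let $g$ be smooth, zero for $x_1\le0$ and positive for $x_1>0$. Then $s=(t-x_2/g(x_1))_+$ for $x_1>0$, and $s=0$ otherwise. The density is discontinuous at the origin and does not belong to $H^1$. But all its level lines are tangent to the wall at that point.

\subsection{Example 4: an excluded edge, $u=(0,x_1)$.}
Here $b$ changes sign and $Yb=0$. For $x_1>0$ we have $s=(t-x_2/x_1)_+$. The level lines now meet at positive angles, and the Newtonian potential of $s$, cut off near the origin, has an unbounded Hessian. Our method does not apply to this case.

\section{Particle paths and transport near the boundary.}

The singular part of the edge is the compact set
$$E=\{y\in\G:\ (0,y)\in\ov{\Si},\ b(0,y)=0,\ Yb(0,y)\ge0\}.$$
Let $y\in E$. By (\ref{H}), either $b\ge0$ near $(0,y)$ or $Yb(0,y)>0$. In the first case Taylor's formula gives $|\n_\G b|^2\le Cb$ nearby. If $y\notin E$, then $b\le0$ near $(0,y)$, or $b(0,y)>0$, or $Yb(0,y)<0$. By compactness there are $\eta,c_0>0$, with $5\eta$ smaller than the width of the collar, such that on each patch $[0,c_0]\times(\G\cap B(y,c_0))$, $y\in\G$:
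\begin{itemize}
\item if $\dist(y,E)\le4\eta$, then (Ia) $b\ge0$ and $|\n_\G b|^2\le Cb$, or (Ib) $Yb\ge c_0$;
\item if $\dist(y,E)\ge\eta/2$, then (IIa) $b\le0$, or (IIb) $b\ge c_0$, or (IIc) $Yb\le-c_0$.
\end{itemize}
We also introduce the open set
$$\mathcal O=\{(t,x)\in Q_T:\ \dist(x,E)>\eta\ \text{ or }\ b(t,\pi x)<0\}.$$

In this section $u$ is continuous on $\ov{Q_T}$, $u=u_B$ on $\G$, and $\|u(t)\|_\Lip\le M$. The constants $c,C$ may depend on $M$. We extend $u$ to $\R^d$ by reflection and cutoff, and denote by $X(\tau)=X(\tau;t,x)$ the path with $X(t)=x$. For small $T$ the maps $X(\tau;t,\cdot)$ are bi-Lipschitz with constant $2$.

For $x\in\O$, the \emph{entry time} $s=s(t,x)$ is the smallest $s\in[0,t]$ such that $X(\tau)\in\O$ for $s<\tau\le t$. Primes will refer to a second point $x'$, and $r=|x-x'|$. Set $h(\tau)=\delta(X(\tau))$ and $\beta(\tau)=b(\tau,\pi X(\tau))$. While the path is in $\ov\O$ and in the collar, the condition $u_{|\G}=u_B$ gives
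\begin{equation}\label{ode}
|\dot h-\beta|\le Mh,\qquad|\dot\beta-Yb(\tau,\pi X)|\le Ch .
\end{equation}
If $s>0$, then $h(s)=0$ and $\beta(s)\ge0$. If $s'<s$, then
\begin{equation}\label{height}
0\le h'(s)\le2r .
\end{equation}

\begin{lem}\label{paths}
There is $T(M)\in(0,c_0]$ such that the following hold for $T\le T(M)$.
\begin{enumerate}
\item[(i)] If $s>0$ and $\dist(X(s),E)\le4\eta$, then $h\le C\delta(x)$ on $[s,t]$ and
$\int_s^t|\n_\G b(\tau,\pi X)|\,d\tau\le C\sqrt{\delta(x)}$.
\item[(ii)] If $x$ and $x'$ are at distance at least $\eta$ from $E$, then $|s-s'|\le C\sqrt r$.
\item[(iii)] If $(t,x)\in\mathcal O$, then $h(\tau)\ge c(\tau-s)\delta(x)$ on $[s,t]$.
\item[(iv)] If $\dist(x,E)\le3\eta$ and $b(t,\pi x)\ge-2\delta(x)$, then $h(\tau)\ge\delta(x)/2$ for $\tau\ge t$. This holds on every subinterval of $[0,c_0]$ of length at most $T(M)$.
\end{enumerate}
\end{lem}
\pf If $\delta(x)\ge2MT$, then $h\ge\delta(x)/2$ at all times, $s=0$, and (iii), (iv) are clear. Otherwise, for small $T$, the path projects into one patch and $h\le3MT$. By (\ref{ode}), $\dot\beta\ge c_0/2$ in case (Ib) and $\dot\beta\le-c_0/2$ in case (IIc).

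(i) In case (Ia), $\beta\ge0$. In case (Ib), $\beta(\tau)\ge c_0(\tau-s)/2$. Integrating $\dot h+Mh\ge\beta$ gives $h(\tau)+\int_\tau^t\beta\le C\delta(x)$. In case (Ia) we conclude by $|\n_\G b|\le C\sqrt\beta$ and Cauchy--Schwarz. In case (Ib) we obtain $(t-s)^2\le C\delta(x)$, which suffices.

(ii) We may assume $s'<s$ and $r\le T^2$, so that both paths project into one patch. Case (IIa) cannot occur, since $\dot h\le Mh$ and $h(s)=0$ would give $\delta(x)=0$. In the other two cases $\beta'(\tau)\ge c(s-\tau)-Cr$ on $[s',s]$; in case (IIc) we use here $\beta'(s)\ge\beta(s)-Cr$. Integrating $\dot h'+Mh'\ge\beta'$ and using (\ref{height}), we get $(s-s')^2\le Cr$.

(iii) Suppose that $\dist(x,E)\le\eta$. Then $\beta(t)<0$, so we are in case (Ib) and $\beta<0$ on $[s,t]$. Hence $\dot h\le Mh$ and $h\ge\delta(x)/2$.

Suppose that $\dist(x,E)>\eta$. In each of the cases (IIa), (IIb), (IIc), the derivative of $h+\beta_+$ is at most $C(h+\beta_+)$. Hence $h+\beta_+\ge\delta(x)/2$ on $[s,t]$. By (\ref{ode}), $\dot h\ge\delta(x)/4$ whenever $h\le\delta(x)/(8+8M)$, and (iii) follows.

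(iv) In cases (Ia) and (Ib) we have $\beta(\tau)\ge-2\delta(x)$ for $\tau\ge t$. Thus $\dot h\ge-2\delta(x)-Mh$, which gives the result on a short interval.\fin

For bounded $f$, $D_tf$ means $\P_tf+\dv(fu)-f\dv u$. Since $u$ is Lipschitz, $D_t$ is the derivative along almost every path. It obeys the chain rule \cite{DL} and transforms in the usual way under bi-Lipschitz changes of variables. The next two lemmas do not require $T$ to be small.

\begin{lem}\label{trans}
Let $F(t,x,\rho)$ be bounded, continuous, and uniformly Lipschitz in $\rho$. Define $\rho$ by solving
$$\frac{d}{d\tau}\log\rho=F(\tau,X,\rho),\qquad\rho_{|\tau=s}=\rho_B(s,X(s))$$
along each path. Then $|\rho-\rho_B|\le C(t-s)$, and $\rho-\rho_B$ tends to $0$ at each point of $\Si\cup(\{0\}\times\O)$. If $(u_k,F_k)\to(u,F)$ uniformly, with uniform bounds, then $\rho_k(t)\to\rho(t)$ almost everywhere, for every $t$.
\end{lem}
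\pf The bound is immediate. Near a point of $\Si$ we have $\dot h\ge c$, so $t-s\le C\delta(x)$ there.

Fix $t$. The map $(\tau,y)\mapsto X(t;\tau,y)$ is Lipschitz on $[0,t]\times\G$. Where $b=0$, the vector $(1,u_B)$ is tangent to $[0,t]\times\G$ and lies in the kernel of the differential. By the area formula, the image of $\{b=0\}\cup(\{0\}\times\G)$ is negligible. For $x$ outside this image, the path either stays in $\O$ on $[0,t]$ or crosses $\G$ transversally at a time $s>0$. In both cases $s_k\to s$, and so $\rho_k\to\rho$.\fin

\begin{lem}\label{green}
Let $f\in L^\infty(Q_T)$ with $D_tf\in L^2(Q_T)$. For $\varphi\in C^1(\ov\O)$,
\begin{equation}\label{weakt}
\Big|\frac d{dt}\int_\O f\varphi\Big|\le C\|f\|_\infty\|\varphi\|_{W^{1,1}}+\int_\O|\varphi D_tf| .
\end{equation}
If $f$ has essential limit $0$ at each point of $\Si\cup(\{0\}\times\O)$, then for almost every $t$
\begin{equation}\label{L2}
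\|f(t)\|_2^2\le\int_0^t\!\!\int_\O(2fD_tf+f^2\dv u).
\end{equation}
\end{lem}
\pf We insert the cutoff $\min(1,k\delta)$ and let $k\to\infty$. In (\ref{weakt}) the additional term is controlled by the trace of $\varphi$ in $L^1(\G)$. In (\ref{L2}) it is at most $k\int_0^t\int_{\{\delta<1/k\}}f^2(b_++M/k)$, which tends to $0$.\fin

\section{The Lam\'e system with a laminated pressure.}

Let $N\in C^\a(\R^d)^d$ satisfy $N=m$ on $\G$, and set $\Pi=I-N\otimes N$. For $\sigma\in L^\infty(\R^d)$ vanishing outside $\O$, we define
$$\|\sigma\|_N=\|\sigma\|_\infty+\sup r^{-\a}\Big|\Pi(P)\int\sigma(P+ry)\n\zeta(y)\,dy\Big|,$$
with $P,r,\zeta$ as in Proposition \ref{para}. Let $J_\e$, $0<\e\le1$, be the convolution in $x$ with a standard mollifier $j_\e$. The next lemma adapts the estimate of \cite{Ch,Se} to the Dirichlet problem.

\begin{lem}\label{ell}
If $Lv=\n J_\e\sigma$ in $\O$ and $v_{|\G}=0$, then
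$$\|\nu\n v-(J_\e\sigma)N\otimes N\|_{C^\a(\ov\O)}+\|\nu\dv v-J_\e\sigma\|_{C^\a(\ov\O)}\le C\|\sigma\|_N,$$
where $C$ is independent of $\e$ and depends on $N$ only through a bound for $\|N\|_{C^\a}$.
\end{lem}
\pf Since $\Pi(P+ry)=\Pi(P)+O(r^\a)$, Proposition \ref{para} bounds $\dv(\sigma\Pi)$ in $C_*^{\a-1}$ by $C\|\sigma\|_N$. Let $\phi$ be the Newtonian potential of $\sigma$. Let $\mathcal R$ be $\n^2\Delta^{-1}$ with the low frequencies cut off, and $H=\mathcal R\sigma$. Then $H\equiv\n^2\phi$, $\tr H\equiv\sigma$, and
\begin{equation}\label{tang}
\sum_k\mathcal T_{\Pi_{kl}}H_{jk}\equiv\sum_k\mathcal R_{jk}(\sigma\Pi_{kl})\equiv0 .
\end{equation}
Every symmetric matrix $H$ and every vector $N$ satisfy
$$H-(\tr H)N\otimes N=(H\Pi)^T+(N\otimes N)H\Pi-\tr(H\Pi)\,N\otimes N .$$
This identity is linear in $H$. By Proposition \ref{para}, it remains true modulo $C^\a$ when each multiplication by a coefficient is replaced by a paraproduct. With (\ref{tang}) we obtain $\n^2\phi\equiv\mathcal T_{N\otimes N}\sigma\equiv\sigma N\otimes N$.

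For $f\in C^\a$, the commutator $\int j_\e(x-y)\sigma(y)(f(y)-f(x))\,dy$ is $O(\e^\a)\|\sigma\|_\infty$. Its increment over a distance $r\le\e$ is $O(r\e^{\a-1}+r^\a)\|\sigma\|_\infty$. It is therefore bounded in $C^\a$, and
$$\n^2J_\e\phi=(J_\e\sigma)N\otimes N+A_\e,\qquad\|A_\e\|_{C^\a}\le C\|\sigma\|_N .$$
On $\G$ the matrix $N\otimes N$ annihilates tangent vectors. So the trace of $\n J_\e\phi$ is bounded in $C^{1,\a}(\G)$ by $C\|\sigma\|_N$. The solution $w$ of $Lw=0$ with this trace has the same bound in $C^{1,\a}(\ov\O)$. Since $\nu v=\n J_\e\phi-w$, both estimates follow.\fin

\section{Existence of a solution with Lipschitz velocity.}

\begin{theo}\label{ex}
Assume (\ref{data}) and (\ref{H}). There is $T\in(0,c_0]$ such that (\ref{sys}) has a solution on $Q_T$. Its effective flux $G=\nu\dv u-p(\rho,\theta)$ belongs to $C(\ov{Q_T})\cap L^\infty(0,T;C^\a)$. Moreover $\n\rho\in L^q_{\rm loc}(\mathcal O)$ and
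\begin{equation}\label{grad}
|\n\rho|\le C/\delta+f_0\quad\text{in }\mathcal O,\qquad\text{with }f_0\in L^\infty(0,T;L^q(\O)).
\end{equation}
\end{theo}
\pf We regularize the problem, bound the regularized solutions in the second, third and fourth steps, and pass to the limit in the fifth.

\step{First step: a regularized problem.}
Let $[\,\cdot\,]_\gamma$ denote truncation of each component to $[-\gamma,\gamma]$. We set
$$\hat\rho=\rho_0+[\rho-\rho_0]_\gamma,\qquad\hat\theta=\theta_0+[\theta-\theta_0]_\gamma,\qquad\hat a=a(\hat\rho,\hat\theta),$$
$$p_0=p(\rho_0,\theta_0),\qquad\sigma=\mathbf 1_\O\,(p(\hat\rho,\hat\theta)-p_0).$$
The function $p_0$ is Lipschitz. We fix $\gamma$ so small that $\hat\rho,\hat\theta$ are bounded away from $0$ and Theorem \ref{MR} applies to the coefficients $\hat\rho$ and $\hat a$. For $\Lambda>0$ and $0<\e\le1$, we consider on $Q_1$, with the initial and boundary values of (\ref{sys}),
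\begin{equation}\label{app}
\left\{\begin{array}{l}
\nu D_t\log\rho=-p(\hat\rho,\hat\theta)-G,\\
\hat\rho\,\P_tu-Lu=-[\hat\rho\,u\cdot\n u]_\Lambda-\n p_0-\n J_\e\sigma,\\
\hat a\,\P_t\theta-\kappa\Delta\theta=[\Phi(\hat\rho,\hat\theta,\n u)-\hat a\,u\cdot\n\theta]_\Lambda,\\
G=\nu\dv u-p_0-J_\e\sigma.
\end{array}\right.
\end{equation}
The first equation is understood as in Lemma \ref{trans}.

Given $(u,\theta,G)$, we compute $\rho$ from the first equation. We then compute new functions $u,\theta$ from the next two equations, with coefficients and right-hand sides frozen, and a new $G$ from the last one. The right-hand sides are bounded independently of the input. So this map preserves a convex set in which $(u,\theta)$ has the prescribed initial and boundary values and lies in a closed ball of $W^{2,1}_q$, while $G$ lies in a closed ball of $C(\ov{Q_1})$.

We give this set the topology of $C([0,1];C^1)\times C(\ov{Q_1})$. On it, $D_t\sigma$ is bounded in $L^q$, so the functions $J_\e\sigma$ are equicontinuous by (\ref{weakt}). The map is therefore compact. It is continuous by Lemma \ref{trans} and the uniqueness in Theorem \ref{MR}. Schauder's theorem gives a solution of (\ref{app}), with $u,\theta\in C([0,1];C^{1,\a})$.

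\step{Second step: the parabolic part and the density.}
The function
$$K(t)=\|u(t)\|_\Lip+\|\theta(t)\|_\Lip+\|G(t)\|_{C^\a}$$
is continuous. Assume that $K\le M$ on $[0,T]$, and that $\Lambda=\Lambda(M)$ is so large that the truncations $[\,\cdot\,]_\Lambda$ are then inactive. Below, $C_0$ depends only on the data, $C$ depends also on $M$, and $o(1)$ tends to $0$ with $T$ for fixed $M$. All three are uniform in $\e$, and $T$ is small in terms of $M$. We shall prove
\begin{equation}\label{goal}
K\le C_0+o(1)\quad\text{on }[0,T].
\end{equation}

Theorem \ref{MR} bounds $\theta$ by $C_0(1+\Lambda T^{1/q})\le C_0$. With Lemma \ref{trans}, this shows that $\rho-\rho_0$, $\theta-\theta_0$ and $\sigma$ are $o(1)$ in $L^\infty$. In particular $\hat\rho=\rho$ and $\hat\theta=\theta$. Also $|D_t\sigma|\le C+C_0|\P_t\theta|$.

Write $u=v+z$, where $Lv=\n J_\e\sigma$ and $v_{|\G}=0$. For $\psi\in W^{2,q'}\cap W^{1,q'}_0$,
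$$\int_\O v\cdot L\psi=-\int_\O\sigma\,J_\e(\mathbf 1_\O\dv\psi).$$
The last factor is bounded in $W^{1,1}\cap L^{q'}$ by $C_0\|L\psi\|_{q'}$, because $\mathbf 1_\O\dv\psi$ is so bounded in $BV\cap L^{q'}$. Thus (\ref{weakt}) gives $\|\P_tv\|_q\le C+C_0\|\P_t\theta\|_q$. Now $z(0)=u_0$, $z_{|\G}=u_B$ and
$$\rho\,\P_tz-Lz=-\rho\,u\cdot\n u-\n p_0-\rho\,\P_tv .$$
Theorem \ref{MR} yields
\begin{equation}\label{z}
\|(z,\theta)\|_{W^{2,1}_q(Q_T)}+\|(z,\theta)\|_{C^\varkappa([0,T];C^{1,\a})}+\|\P_tv\|_{L^q(Q_T)}\le C_0 .
\end{equation}

Next take $x,x'\in\O$ with $s'\le s$. At time $s$ the densities on the two paths differ by at most $C(r+s-s')$, since $\rho_B$ is Lipschitz. Gronwall's lemma gives
\begin{equation}\label{two}
|\rho(t,x)-\rho(t,x')|\le C\Big(r+s-s'+\int_s^t|G(\tau,X)-G(\tau,X')|\,d\tau\Big).
\end{equation}
In particular,
\begin{equation}\label{twos}
|\sigma(t,x)-\sigma(t,x')|\le C(r+Tr^\a+|s-s'|).
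\end{equation}

\step{Third step: the normals to the level sets of the entry time.}
We call $x\in\O$ \emph{marked} at time $t$ if $s>0$ and $\dist(X(s),E)\le4\eta$. Let $\mathcal F_t$ be the union of $\G$ and of the marked points. We define a unit vector $N(t,x)$ on $\mathcal F_t$. On $\G$ we take $N=m$. Along a marked path we solve
\begin{equation}\label{N}
\dot N=-(\n u\,\Pi)^TN,\qquad N(s)=m(X(s)),\qquad\Pi=I-N\otimes N .
\end{equation}
Let $k(t)$ be the smallest constant such that
\begin{equation}\label{k}
|(\n u(\tau,x')-\n u(\tau,x))\,\Pi(\tau,x)|\le k(t)\,r^\a\qquad(\tau\le t,\ x\in\mathcal F_\tau,\ x'\in\ov\O).
\end{equation}
The function $k$ is nondecreasing. It is finite for each $\e$, since $u\in C([0,1];C^{1,\a})$.

\begin{lem}\label{normal}
Assume that $\int_0^tk\le1$. Then, at time $t$,
\begin{align}
|N(x)-N(x')|&\le Cr^\a&&\text{for }x,x'\in\mathcal F_t,\label{hold}\\
(x'-x)\cdot N(x)&\ge-Cr^{1+\a}&&\text{for $x$ marked and $x'\in\O$ with }s'\le s.\label{side}
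\end{align}
\end{lem}
\pf Let $\Pi_m=I-m\otimes m$ and
$$W=\Pi_m\n(u\cdot m)=(\n u\,\Pi_m)^Tm+(\n^2\delta)u .$$
Along a marked path, $\dot m=(\n^2\delta)u=-(\n u\,\Pi_m)^Tm+W$. On $\G$ we have $W=\n_\G b$. Since $m(X)=m(\pi X)$, inequality (\ref{k}) at the point $\pi X$ gives
$$|W(X)|\le|\n_\G b(\tau,\pi X)|+kh^\a+Ch .$$
We subtract (\ref{N}), and use Gronwall's lemma and Lemma \ref{paths}(i). This gives, at all times up to $t$,
\begin{equation}\label{Nm}
|N-m|\le C\delta^\a\quad\text{at marked points},
\end{equation}
and hence (\ref{hold}) when one of the points is on $\G$.

Let both points be marked, with $s'\le s$. By (\ref{height}) and (\ref{Nm}), $|N-N'|\le Cr^\a$ at time $s$. Afterwards, (\ref{N}) and (\ref{k}) give $|\dot N-\dot N'|\le C|N-N'|+Ckr^\a$. This proves (\ref{hold}).

For (\ref{side}) we may assume $r$ small. Let $Z=X'-X$ and $e=Z\cdot N$ on $[s,t]$. Then
$$\dot e=N\cdot\big(u(X')-u(X)-\n u(X)\Pi Z\big).$$
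The points $X$ and $X'$ are joined in $\ov\O$ by a curve $\ell$, parametrized on $[0,1]$, with velocity $Z+O(r^2)$: take a segment in a chart that flattens $\G$. Hence
$$u(X')-u(X)=\int_0^1\n u(\ell)(\Pi Z+eN)+O(r^2),$$
and (\ref{k}) gives $|\dot e|\le C|e|+C(1+k)r^{1+\a}$. At time $s$ we have $e=\delta(X')+O(r^2)\ge-Cr^2$. Gronwall's lemma for the negative part of $e$ ends the proof.\fin

When $\int_0^tk\le1$, we extend $N(t)$ to $\R^d$ with $\|N(t)\|_{C^\a}\le C$.

\step{Fourth step: the pressure is laminated.}
\begin{lem}\label{lam}
If $\int_0^tk\le1$, then $\|\sigma(t)\|_{N(t)}=o(1)$.
\end{lem}
\pf Let $B=B(P,r)$ meet $\O$, and set $I(f)=|\Pi(P)\int f(P+ry)\n\zeta(y)\,dy|$. We know that $I(\sigma)\le C\|\sigma\|_\infty=o(1)$. As $\a<1/2$, it suffices to prove, for $r\le\eta$,
\begin{equation}\label{I}
I(\sigma)\le C\sqrt r+o(1)\,r^\a .
\end{equation}
Let $D_\tau=\{x\in\O:s(t,x)\le\tau\}$ for $0\le\tau\le t$. We first show that
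\begin{equation}\label{flat}
I(\mathbf 1_D)\le Cr^\a\quad\text{if }D=\O,\text{ or if }D=D_\tau\text{ and }\dist(P,E)<2\eta .
\end{equation}
In both cases every point of $B\cap\O\setminus D$ is marked. If $B\subset D$ or $B\cap D=\emptyset$, then $I(\mathbf 1_D)=0$. Otherwise $B$ contains a point $x_0\in\mathcal F_t$; let $N_0=N(x_0)$. We claim that
$$(x'-x)\cdot N_0\ge-Cr^{1+\a}\qquad\text{for }x\in B\setminus D,\ x'\in B\cap D .$$
For $x\in\O$ this follows from (\ref{side}) and (\ref{hold}). For $x\notin\O$, the ball meets $\G$, so $\n\delta=N_0+O(r^\a)$ on $B$, and we use $\delta(x')\ge\delta(x)$.

Thus, in $B$, the set $D$ coincides with a half-space of normal $N_0$ outside a slab of width $Cr^{1+\a}$. The integral of $\n\zeta$ over such a half-space is parallel to $N_0$, and $\Pi(P)N_0=O(r^\a)$. This proves (\ref{flat}).

If $\dist(P,E)\ge2\eta$, then (\ref{twos}) and Lemma \ref{paths}(ii) give $\sigma=\sigma_0\mathbf 1_\O+O(\sqrt r+Tr^\a)$ on $B$, with a constant $\sigma_0=o(1)$. So (\ref{I}) follows from (\ref{flat}).

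If $\dist(P,E)<2\eta$, let $\psi(\tau)=\inf_{x\in B\cap\O}\big(\sigma(x)+C|\tau-s(x)|\big)$, with the constant of (\ref{twos}). This function is $C$-Lipschitz, $\psi(t)=o(1)$, and $\sigma=\psi(s)+O(r+Tr^\a)$ on $B\cap\O$. Moreover
$$\psi(s)\mathbf 1_\O=\psi(t)\mathbf 1_\O-\int_0^t\dot\psi(\tau)\,\mathbf 1_{D_\tau}\,d\tau .$$
Since $t\le T$, (\ref{I}) follows again from (\ref{flat}).\fin

As long as $\int_0^tk\le1$, Lemmas \ref{ell} and \ref{lam} and the bound (\ref{z}) give
$$\n u=\nu^{-1}(J_\e\sigma)N\otimes N+A,\qquad\|A\|_{C^\a}\le C_0+o(1),$$
\begin{equation}\label{G}
G=\nu\dv z-p_0+g,\qquad g=\nu\dv v-J_\e\sigma,\qquad\|g\|_{C^\a}=o(1).
\end{equation}
For $x\in\mathcal F_t$ we have $\Pi(x)N(x')=\Pi(x)(N(x')-N(x))=O(r^\a)$. Hence $k(t)\le C$ and $\int_0^tk\le CT$. If $CT<1$, continuity of the integral shows that $\int_0^Tk\le1$, and (\ref{goal}) follows.

We now choose $M=C_0+2$, with $C_0\ge K(0)$ the constant of (\ref{goal}), and then $T$ so small that $o(1)\le1$. By continuity of $K$, all the estimates hold on an interval $[0,T]$ independent of $\e$.

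\step{Fifth step: passage to the limit.}
By (\ref{z}) and $K\le M$, along a sequence $\e\to0$ the functions $z_\e,\theta_\e$ converge in $C([0,T];C^1)$ and $u_\e$ converges uniformly. The functions $G_\e$ are bounded in $L^\infty(0,T;C^\a)$. By (\ref{z}) and (\ref{weakt}) they are equicontinuous in time as distributions, so we may assume that they converge uniformly.

Lemma \ref{trans} gives $\rho_\e(t)\to\rho(t)$ almost everywhere, and $\rho$ takes its initial and inflow values. Consequently $v_\e(t)\to v(t)$ in $H^1_0$, where $Lv=\n\sigma$. We can thus pass to the limit in (\ref{app}). The last equation becomes $G=\nu\dv u-p$, so the first becomes the continuity equation. We have obtained a solution of (\ref{sys}).

It remains to prove (\ref{grad}). Inequality (\ref{two}) holds for the limit, with the same proof. Take $x,x'$ with $(t,x),(t,x')\in\mathcal O$, $s'\le s$ and $r\le\delta(x)/2$. By Lemma \ref{paths}(iii) and (\ref{height}), $s-s'\le Cr/\delta(x)$.

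In the limit of (\ref{G}), the function $g=\nu\dv v-\sigma$ is harmonic in $\O$, as we see by taking the divergence of $Lv=\n\sigma$. It is bounded in $C^\a$, so $|g(X)-g(X')|\le Crh^{\a-1}$. By Lemma \ref{paths}(iii), $\int_s^th^{\a-1}\le C\delta(x)^{\a-1}$.

Finally, $|\dv z(X)-\dv z(X')|\le Cr(f_1(X)+f_1(X'))$, where $f_1\in L^q((0,T)\times\R^d)$ is the spatial maximal function of the gradient of an extension of $\dv z$. Set $f_2(t,x)=\int_0^tf_1(\tau,X(\tau;t,x))\,d\tau$, which belongs to $L^\infty(0,T;L^q)$. Then
$$|\rho(t,x)-\rho(t,x')|\le Cr\big(1/\delta(x)+f_2(t,x)+f_2(t,x')\big).$$
The pointwise characterization of Sobolev functions \cite{Ha} gives (\ref{grad}).\fin

\section{Uniqueness, and discontinuity of the density.}

\begin{theo}\label{un}
Assume (\ref{data}) and (\ref{H}). Every solution of (\ref{sys}) coincides with the solution of Theorem \ref{ex} on their common interval of existence.
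\end{theo}
\pf Let $(\rho^*,u^*,\theta^*)$ be the solution of Theorem \ref{ex}, and let $(\rho,u,\theta)$ be another one. Paths, entry times and $D_t$ refer to $u$. Suppose that the solutions agree up to a time $t_0\ge0$. It suffices to show that they agree up to some $t_1>t_0$.

\step{First step: a change of variables.}
Let $\chi_0(x)$ be a smooth cutoff, equal to $1$ for $\dist(x,E)\le2\eta$ and to $0$ for $\dist(x,E)\ge3\eta$. Let $\chi_1$ be a smooth cutoff, equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. We set
$$\chi(t,x)=\chi_0(x)\,\chi_1\big(b(t,\pi x)/\delta(x)\big).$$
Then $|\n\chi|\le C/\delta$, and so $|\chi(t,x)-\chi(t,x')|\le Cr/\delta(x)$.

We put $\xi=0$ for $t\le t_0$. For $t_0\le t\le t_1$ we solve, along each path,
\begin{equation}\label{xi}
D_t\xi=\chi U,\qquad U=u^*(t,x+\xi)-u(t,x),
\end{equation}
starting from $\xi=0$ at the time $\bar s=\max(s,t_0)$. Since $u^*=u$ on $\G$, we have $|U|\le C(\delta+|\xi|)$. If $\chi\ne0$ at a time $\tau\le t$ on the path, Lemma \ref{paths}(iv) gives $h(\tau)\le2\delta(x)$. Therefore
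\begin{equation}\label{xib}
|\xi(t,x)|\le C(t-\bar s)\,\delta(x).
\end{equation}
The right-hand side of (\ref{xi}) is Lipschitz in $(x,\xi)$ on $\{|\xi|\le\delta(x)\}$. Take two paths with $\bar s'\le\bar s$. At time $\bar s$ we have $|\xi-\xi'|\le C(\bar s-\bar s')r$, by (\ref{xib}) and (\ref{height}). Gronwall's lemma gives
\begin{equation}\label{xil}
|\xi(t,x)-\xi(t,x')|\le C(t-\bar s')\,r .
\end{equation}

For $t_1-t_0$ small, $\Theta=x+\xi$ is thus a bi-Lipschitz map of $\ov\O$ onto itself, equal to the identity on $\G$ and Lipschitz in $t$. By (\ref{xil}), $\n\xi$ tends to $0$ at $t=0$ and on $\Si$. On the support of $1-\chi$ we have $\dist(x,E)\ge2\eta$ or $b(t,\pi x)\le-\delta(x)$. By (\ref{xib}), $\Theta$ maps this support into $\mathcal O$.

\step{Second step: the energy estimate.}
Let $\vartheta=\theta^*\circ\Theta-\theta$ and $\varrho=\log\rho^*\circ\Theta-\log\rho$. The functions $U$ and $\vartheta$ vanish on $\G$ and at $t=0$, and $\varrho$ tends to $0$ on $\Si$ and at $t=0$. We write $\dot u^*,\dot\theta^*$ for the material derivatives along $u^*$, and set
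$$R=|U|+|\vartheta|+|\varrho|+|\n\xi|,\qquad w=1+|\dot u^*\circ\Theta|+|\dot\theta^*\circ\Theta|+|D_t\theta|\in L^q(Q_{t_1}).$$
We have
\begin{equation}\label{chain}
D_t\Theta=u^*\circ\Theta-(1-\chi)U,\qquad(\n u^*)\circ\Theta=\n u+\n U+O(|\n\xi|),
\end{equation}
and a similar formula for $(\n\theta^*)\circ\Theta$. The continuity equations and (\ref{xi}) give
\begin{align*}
D_t\varrho&=\dv u-(\dv u^*)\circ\Theta-(1-\chi)U\cdot(\n\log\rho^*)\circ\Theta,\\
D_t\n\xi&=\n(\chi U)-\n\xi\,\n u .
\end{align*}
Here $\n\rho^*$ is evaluated only in $\mathcal O$, where (\ref{grad}) holds. The Hardy and Sobolev inequalities give $\|U/\delta\|_2+\|U\|_6\le C\|\n U\|_2$, and $f_0\in L^\infty(0,T;L^3)$. Hence
\begin{equation}\label{hyp}
\|D_t\varrho\|_2+\|D_t\n\xi\|_2\le C(\|\n U\|_2+\|R\|_2).
\end{equation}

We compose the momentum and temperature equations of the starred solution with $\Theta$ and multiply them by $\det\n\Theta=1+O(|\n\xi|)$. We then use Piola's identity
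$$\det\n\Theta\;(\dv A)\circ\Theta=\dv\big((A\circ\Theta)\,\mathrm{cof}\,\n\Theta\big),$$
valid in distributions for bi-Lipschitz maps. All the stresses and heat fluxes are bounded. Subtracting the equations of $(\rho,u,\theta)$ and using (\ref{chain}), we find
\begin{align*}
\rho D_tU-LU&=\dv O(R)+O(wR),\\
a(\rho,\theta)D_t\vartheta-\kappa\Delta\vartheta&=\dv O(R)+O(wR+|\n U|).
\end{align*}
We test these equations with $U$ and $\vartheta$, noting that $|D_ta(\rho,\theta)|\le Cw$ and that $-L$ is coercive on $H^1_0$. We add (\ref{L2}) for $\varrho$ and $\n\xi$, and use (\ref{hyp}). Since $\int wR|(U,\vartheta)|\le C\|w\|_3\|R\|_2\|\n(U,\vartheta)\|_2$, we obtain
$$\|R(t)\|_2^2+\int_0^t\|\n(U,\vartheta)\|_2^2\le C\int_0^t\|w\|_3\|R\|_2\big(\|\n(U,\vartheta)\|_2+\|R\|_2\big).$$
As $\|w\|_3\in L^2(0,t_1)$, Young's inequality and Gronwall's lemma give $R=0$. Thus $\Theta$ is the identity and the two solutions agree up to $t_1$.\fin

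The singularities of Examples 2 and 3 do occur in the full system. A class with continuous density therefore cannot replace ours.

\begin{pro}\label{disc}
Assume (\ref{data}), (\ref{H}) and $\rho_B\in C^1(\ov{Q_1})$. Let $y\in E$ satisfy one of the following:
\begin{enumerate}
\item[(a)] $u_B(t,y)=0$ and $(t,y)\in\ov{\Si}$ for all $t$, as on the rim of an inlet in a no-slip wall;
\item[(b)] $(0,y)\in\ov{\So}$, so that the boundary flow passes from outflow to inflow.
\end{enumerate}
If $\P_t\rho_B+\dv(\rho_0u_0)\ne0$ at $(0,y)$, then $\rho$ has no continuous representative in any neighbourhood of $(0,y)$ in $\ov{Q_T}$.
\end{pro}
\pf Suppose that it has one. Then $\dv u=(G+p)/\nu$ is continuous there. Hence $D_t(\rho-\rho_B)$ is continuous and nonzero near $(0,y)$. So $\rho-\rho_B$ is strictly monotone along the nearby paths that stay in $\O$, and along their uniform limits. It vanishes at $t=0$ and on $\ov{\Si}$. We reach a contradiction by finding such a limit that joins $t=0$ to a later point of $\ov{\Si}$.

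In case (a), $Yb(0,y)=0$, so we are in case (Ia). The paths starting in $\O$ near $y$ stay in $\O$, and they converge to the constant path $y$.

In case (b), we are in case (Ib). The function $b$ takes both signs near $(0,y)$, so it has zeros $(t_1,y_1)$ with $t_1>0$ arbitrarily close to that point. They lie in $\ov{\Si}$, because $Yb>0$. On the path through $(t_1,y_1+\e m)$ we have $\beta\le0$ before $t_1$, so this path stays in $\O$ back to $t=0$. We let $\e\to0$.\fin

In case (a), no further compatibility condition at $t=0$ ensures continuity on $\ov{Q_T}$. Indeed, by the proof above, continuity forces
$$\nu\,\P_t\log\rho_B=-G-p(\rho_B,\theta_B)\quad\text{at }(t,y),\ 0\le t\le T.$$
In Section 4, the time $T$ and the modulus of continuity of $G$ depend on $\rho_B$ only through $\rho_0$, a lower bound and a Lipschitz bound. Add $j^{-1}\varphi(t)\sin jt$ to $\rho_B$, with $0\ne\varphi\in C_c^\infty(0,T)$ and $|\varphi|\le1$. This does not change the data near $t=0$, and the identity fails for large $j$.

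\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math., 17 (1964), pp. 35--92.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \textit{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Be} J. M. Bernard, Solutions in $H^1$ of the steady transport equation in a bounded polygon with a fully non-homogeneous velocity, arXiv preprint, 2016.
\bibitem{Bo} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup., 14 (1981), pp. 209--246.
\bibitem{CJN} T. Chang, B. J. Jin and A. Novotn\'y, Compressible Navier--Stokes system with general inflow-outflow boundary data, SIAM J. Math. Anal., 51 (2019), pp. 1238--1278.
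\bibitem{Ch} J.-Y. Chemin, Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels, Ann. Sci. \'Ecole Norm. Sup., 26 (1993), pp. 517--542.
\bibitem{CKS} C. H. A. Cheng, Y.-S. Kwon and C.-F. Su, Blow-up criterion to the compressible full Navier--Stokes equations with inflow-outflow boundary conditions, arXiv:2609.14727.
\bibitem{DFP} R. Danchin, F. Fanelli and M. Paicu, A well-posedness result for viscous compressible fluids with only bounded density, Anal. PDE, 13 (2020), pp. 275--316.
\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, Math. Z., 257 (2007), pp. 193--224.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math., 98 (1989), pp. 511--547.
\bibitem{FM} F. Fanelli and M. E. Mart\'inez-Martini, Local well-posedness for viscous heat-conducting fluids with discontinuous densities, arXiv:2611.11661.
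\bibitem{FN} E. Feireisl and A. Novotn\'y, \textit{Mathematics of Open Fluid Systems}, Birkh\"auser, 2022.
\bibitem{GM} M. Giaquinta and L. Martinazzi, \textit{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni della Normale, 2012.
\bibitem{Ha} P. Haj\l asz, Sobolev spaces on an arbitrary metric space, Potential Anal., 5 (1996), pp. 403--415.
\bibitem{H1} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations, 120 (1995), pp. 215--254.
\bibitem{H2} D. Hoff, Uniqueness of weak solutions of the Navier--Stokes equations of multidimensional, compressible flow, SIAM J. Math. Anal., 37 (2006), pp. 1742--1760.
\bibitem{Kw} J. R. Kweon, A jump discontinuity of compressible viscous flows grazing a non-convex corner, J. Math. Pures Appl., 100 (2013), pp. 410--432.
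\bibitem{KNS} Y.-S. Kwon, A. Novotn\'y and V. Satko, Dissipative solutions to compressible Navier--Stokes equations with general inflow-outflow data: existence, stability and weak strong uniqueness, arXiv:1905.02667.
\bibitem{LZ} X. Liao and S. M. Zodji, Global-in-time well-posedness of the compressible Navier--Stokes equations with striated density, arXiv:2405.11900.
\bibitem{Me} M. Meliani, $L^p$-$L^q$ existence for the open compressible MHD system, arXiv:2502.18164.
\bibitem{MP} P. B. Mucha and T. Piasecki, Stationary compressible Navier--Stokes equations with inflow condition in domains with piecewise analytical boundaries, Pure Appl. Anal., 2 (2020), pp. 123--155.
\bibitem{Se} P. Serfati, Une preuve directe d'existence globale des vortex patches 2D, C. R. Acad. Sci. Paris S\'er. I, 318 (1994), pp. 515--518.
\bibitem{SWZ} Y. Sun, C. Wang and Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations, J. Math. Pures Appl., 95 (2011), pp. 36--47.
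\bibitem{Tr} H. Triebel, \textit{Theory of Function Spaces II}, Birkh\"auser, 1992.
\bibitem{VZ} A. Valli and W. M. Zaj\k{a}czkowski, Navier--Stokes equations for compressible fluids: global existence and qualitative properties of the solutions in the general case, Comm. Math. Phys., 103 (1986), pp. 259--296.
\end{thebibliography}
\end{document}
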